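\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ooo}{\mathcal{O}}
\newcommand{\bbb}{\mathcal{B}}
\newcommand{\eee}{\mathcal{E}}
\newcommand{\fff}{\mathcal{F}}
\newcommand{\kkk}{\mathcal{K}}
\newcommand{\mmm}{\mathcal{M}}
\newcommand{\rrr}{\mathcal{R}}
\newcommand{\ttt}{\mathcal{T}}
\newcommand{\vvv}{\mathcal{V}}
\newcommand{\fr}{\mathsf{Fr}}
\newcommand{\psl}{\mathsf{PSL}}
\newcommand{\st}{\mathbf{St}}
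\newcommand{\tG}{\widetilde{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}

\title[Frobenius summands on wonderful compactifications]{Direct summands of Frobenius pushforwards of line bundles on wonderful compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the wonderful compactification of a semisimple adjoint group in characteristic $p$. For every $p$ and every iterate of the Frobenius morphism, we determine exactly which line bundles are direct summands of the pushforward of a given line bundle. This closes the gap between the necessary condition and the sufficient condition of Cai and Krylov. We prove their first conjecture on the multiplicities of these summands, disprove their second, and compute the multiplicities in an explicit range. We then turn to summands of arbitrary rank. For large $p$, the indecomposable summands of the first Frobenius pushforwards of line bundles are, up to twist, exactly the reductions of a finite list of bundles from characteristic zero. Their multiplicities are piecewise quasi-polynomial in $p$ and the weight.
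\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $\ff$ of characteristic $p>0$ and a semisimple adjoint group $G$ of rank $\ell$ over $\ff$. The line bundles $\ooo_X(\lambda)$ on its wonderful compactification $X$ are indexed by the weight lattice $\Lambda$ of the simply connected cover $\tG$. For $q=p^r$ with $r\ge1$, the pushforward $\fr^r_*\ooo_X(\lambda)$ is locally free of rank $q^{\dim G}$. Its indecomposable summands and their multiplicities are well defined \cite{At}, and one would like to know them. Problems of this kind have been solved for toric varieties \cite{Th} and quadrics \cite{Ach}, and for the structure sheaf of $\operatorname{Gr}(2,n)$ \cite{RSV}.

The closest earlier work is that of Cai and Krylov \cite{CK}, who treat $X$ for $r=1$. They show that if $\ooo_X(\mu)$ is a summand of $\fr_*\ooo_X(\lambda)$, then $\lambda-p\mu$ and $(1-p)K_X-(\lambda-p\mu)$ are effective. They also show that condition \eqref{eq:crit} below is sufficient. These conditions differ: for $\psl_3$ and large $p$, the first allows between $21$ and $27$ values of $\mu$, and the second produces between $14$ and $19$. On partial flag varieties there is no such gap, since R\k{a}czka \cite{Ra} proved that the analogous effectivity condition is sufficient there.

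For $\psl_n$, Cai and Krylov bound the multiplicities from below by a count of divisors. They pose two conjectures \cite[\S3.3]{CK}: that this bound holds for all $G$, and that it is an equality. They also split $\fr_*\ooo_X(\lambda)$ into bundles whose \emph{ranks} do not depend on $p\gg0$. They offer this as evidence for $p$-uniformity, the expectation that the summands themselves do not depend on $p$. For flag varieties, $p$-uniformity follows from the work of Bezrukavnikov, Mirkovi\'c and Rumynin, as explained in \cite{RSV}.

\subsection{Main results}

Let $\omega_i$ and $\alpha_i$ be the fundamental weights and the simple roots. Our first result classifies the summands of rank one.

\begin{thmx}\label{thmA}
Let $p$ be any prime, $q=p^r$, and $\lambda,\mu\in\Lambda$. Then $\ooo_X(\mu)$ is a direct summand of $\fr^r_*\ooo_X(\lambda)$ if and only if there are integers $a_i,b_i$ with
\begin{equation}\label{eq:crit}
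\lambda-q\mu=\sum_{i=1}^{\ell}(a_i\omega_i+b_i\alpha_i),\qquad 0\le a_i\le 2(q-1),\quad 0\le b_i\le q-1.
\end{equation}
\end{thmx}
\noindent This is proved in \S\ref{ss:criterion}. The new direction is necessity.

Let $m_q(\lambda)$ be the multiplicity of $\ooo_X$ in $\fr^r_*\ooo_X(\lambda)$. By the projection formula, the multiplicity of $\ooo_X(\mu)$ is then $m_q(\lambda-q\mu)$. Let $n_q(\nu)$ be the multiplicity of $\ooo_\bbb$ in $\fr^r_*\ooo_\bbb(\nu)$, where $\bbb$ is the flag variety. Let $M_\nu=\Gamma(\bbb,\ooo_\bbb(\nu))$, which is the dual Weyl module of highest weight $\nu$ if $\nu$ is dominant and is zero otherwise. Put
\[
B_q=\{0,\dots,q-1\}^\ell,\qquad \alpha(b)=\sum_i b_i\alpha_i,\qquad \Lambda_q=\Big\{\sum_i a_i\omega_i : a\in B_q\Big\}.
\]
Finally, let $S_q(\lambda)$ be the number of triples $c,c',b\in B_q$ with $\lambda=\sum_i(c_i+c_i')\omega_i+\alpha(b)$. For $q=p$ this is the count of divisors used in \cite[Theorem B]{CK}.

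\begin{thmx}\label{thmB}
Let $p$ be any prime, $q=p^r$, and $\lambda\in\Lambda$.
\begin{enumerate}
\item We have
\[ m_q(\lambda)\ \ge\ \sum_{b\in B_q}n_q(\lambda-\alpha(b))^2\ \ge\ S_q(\lambda).\]
The second inequality is strict if $\lambda$ has an expression \eqref{eq:crit}, with $\mu=0$, in which some $a_i\notin\{0,2(q-1)\}$.
\item If every dominant weight of the form $\lambda-\alpha(b)$ with $b\in B_q$ lies in $\Lambda_q$, then
\[ m_q(\lambda)=m_q\big((1-q)K_X-\lambda\big)=\sum_{b\in B_q}\big(\dim M_{\lambda-\alpha(b)}\big)^2.\]
\end{enumerate}
\end{thmx}
\noindent This is proved in \S\ref{ss:mult}. Thus the first conjecture of Cai and Krylov holds. The second fails for every $G\ne1$ and every $p$, already at $\lambda=\omega_i$.

Our third result concerns summands of all ranks. We call a function on a lattice \emph{piecewise quasi-polynomial} if it is polynomial on each piece of a finite partition defined by rational linear inequalities and congruences.

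\begin{thmx}\label{thmC}
Fix a root system. There exist a finite localization $D$ of the ring of integers of a number field, a model $X_D$ of the wonderful compactification, and vector bundles $\eee_1=\ooo,\eee_2,\dots,\eee_s$ on $X_D$, such that the following holds for every homomorphism $D\to\ff$.
\begin{enumerate}
\item The bundles $(\eee_j)_\ff\otimes\ooo_X(\gamma)$, for $1\le j\le s$ and $\gamma\in\Lambda$, are indecomposable and pairwise non-isomorphic. They are exactly the indecomposable summands of the bundles $\fr_*\ooo_X(\lambda)$, $\lambda\in\Lambda$.
\item The multiplicity of $(\eee_j)_\ff$ in $\fr_*\ooo_X(\lambda)$ is the value at $(p,\lambda)$ of a piecewise quasi-polynomial function on $\zz\times\Lambda$ that depends only on the root system and on $j$.
\end{enumerate}
\end{thmx}
\noindent This is proved in \S\ref{ss:uniform}, where \eqref{eq:formula} gives the multiplicities. Every $\ff$ of large characteristic receives a map from $D$. The congruences in (2) cannot be avoided: Example~\ref{ex:mod3} gives a fixed line bundle whose set of Frobenius summands depends on $p$ modulo $3$.

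Theorem~\ref{thmC} concerns only $r=1$, and we give no explicit bound on $p$. Formula \eqref{eq:formula} involves finitely many constants defined in characteristic zero, which we do not evaluate in general. In particular, we have no closed formula for $m_q(\lambda)$ valid for all $\lambda$.

\subsection{Structure of paper}

Section~\ref{s:prelim} collects background. In \S\ref{s:line} we show that the Frobenius trace pairing is triangular with respect to orders of vanishing along the boundary, and deduce Theorems~\ref{thmA} and~\ref{thmB}. In \S\ref{s:idem} we reconstruct the summands of \cite[Theorem C]{CK} from a finite-dimensional algebra with a $\tG$-action. In \S\ref{s:indep} we lift this algebra to characteristic zero and prove Theorem~\ref{thmC}.

\section{Preliminaries}\label{s:prelim}

\subsection{Setup}

We write $W$ for the Weyl group, $w_0$ for its longest element, $\rrr$ for the root lattice, $\rho=\sum\omega_i$, and $h$ for the largest Coxeter number of a simple factor. The relation $\nu\le\lambda$ means that $\lambda-\nu=\alpha(b)$ with $b\in\zz_{\ge0}^\ell$. Vectors in $\zz^\ell$ are compared componentwise, and $\mathbf 1=(1,\dots,1)$.

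All varieties carry their split $\ff_p$-structures, and $\fr$ is the resulting $\ff$-linear Frobenius endomorphism. Our line bundles are defined over $\ff_p$, so their pushforwards under $\fr$ and under the absolute Frobenius are isomorphic.

Suppose that $p\nmid[\Lambda:\rrr]$, so that $\rrr/q\rrr\to\Lambda/q\Lambda$ is bijective. For $\gamma\in\Lambda$, let $\lfloor\gamma/q\rfloor$ be the unique weight with $\gamma-q\lfloor\gamma/q\rfloor\in\alpha(B_q)$. For $\eta\in\Lambda$ we then have
\begin{equation}\label{eq:floor}
q\eta\le\gamma\iff\eta\le\lfloor\gamma/q\rfloor.
\end{equation}

\subsection{Frobenius morphism}

Let $Z$ be a smooth projective variety of dimension $d$ defined over $\ff_p$, and let $\mathcal L$ be a line bundle on $Z$. Duality for $\fr^r$ gives a trace map $\Tr_Z\colon\fr^r_*\omega_Z^{1-q}\to\ooo_Z$, and $t\mapsto\Tr_Z(t\,\cdot)$ identifies $\Gamma(\omega_Z^{1-q}\otimes\mathcal L^{-1})$ with $\Hom(\fr^r_*\mathcal L,\ooo_Z)$; see \cite[\S1.3]{BK}. The following facts are standard, and underlie \cite[\S3]{CK} as well.

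\begin{lemma}\label{lem:trace}
\begin{enumerate}
\item The multiplicity of $\ooo_Z$ in $\fr^r_*\mathcal L$ is the rank of the pairing
\[\Gamma(\mathcal L)\times\Gamma(\omega_Z^{1-q}\otimes\mathcal L^{-1})\to\ff,\qquad (s,t)\mapsto\Tr_Z(st).\]
\item If $u\in\Gamma(\omega_Z^{1-q})$ vanishes to order at least $q$ along a nonzero effective divisor defined over $\ff_p$, then $\Tr_Z(u)=0$.
\item Let $t_1,\dots,t_d$ be local coordinates over $\ff_p$ at an $\ff_p$-point. For $u\in\Gamma(\omega_Z^{1-q})$, the constant $\Tr_Z(u)$ is the coefficient of $(t_1\cdots t_d)^{q-1}$ in $u/(dt_1\wedge\dots\wedge dt_d)^{1-q}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\fr^r_*\mathcal L=\ooo_Z^{\oplus m}\oplus\eee$, where $\eee$ has no trivial summand. Every composite $\ooo_Z\to\eee\to\ooo_Z$ is zero, which gives (1). In (2), linearity of the trace shows that the constant $\Tr_Z(u)$ vanishes on the divisor. Part (3) is the local formula for the trace in \cite[\S1.3]{BK}, iterated $r$ times and evaluated at the point.
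\end{proof}

\subsection{Divisors and line bundles on the wonderful compactification}

The following facts hold in every characteristic \cite{St}, \cite[\S6.1]{BK}.
\begin{itemize}
\item The boundary $X\setminus G$ consists of smooth divisors $\mathbf X_1,\dots,\mathbf X_\ell$ with normal crossings and irreducible intersections. The divisor $\mathbf X_i$ is cut out by a $\tG\times\tG$-invariant section $\sigma_i$ of $\ooo_X(\alpha_i)$, and $K_X=-2\rho-\alpha(\mathbf 1)$.
\item The closed orbit $\mathbf Y=\bigcap\mathbf X_i$ is $\bbb\times\bbb$, and $\ooo_X(\nu)|_{\mathbf Y}=\ooo_\bbb(-w_0\nu)\boxtimes\ooo_\bbb(\nu)$.
\item For dominant $\nu$, the restriction $\Gamma(X,\ooo_X(\nu))\to M_{-w_0\nu}\otimes M_\nu$ is surjective.
\end{itemize}
The opposite ordering of the two factors of $\mathbf Y$ replaces $\nu$ by $-w_0\nu$, which does not affect our main results.

For dominant $\nu$, choose a subspace $V_\nu\subset\Gamma(X,\ooo_X(\nu))$ that maps isomorphically onto $M_{-w_0\nu}\otimes M_\nu$. For other $\nu$, put $V_\nu=0$. Write $\sigma^b=\prod\sigma_i^{b_i}$. The next lemma is a form of the well-known description of sections in \cite{DP,St}.

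\begin{lemma}\label{lem:basis}
For every $\lambda\in\Lambda$ we have $\Gamma(X,\ooo_X(\lambda))=\bigoplus_{b\ge0}\sigma^bV_{\lambda-\alpha(b)}$.
\end{lemma}
\begin{proof}
Given a section $s\ne0$, let $b_1$ be its order along $\mathbf X_1$, and restrict $s/\sigma_1^{b_1}$ to $\mathbf X_1$. Let $b_2$ be the order of this restriction along $\mathbf X_1\cap\mathbf X_2$, and continue in the same way. We obtain a vector $b=b(s)$ and a nonzero section of $\ooo_X(\lambda-\alpha(b))|_{\mathbf Y}$. Hence $\lambda-\alpha(b)$ is dominant, so only finitely many vectors $b$ occur.

Subtracting a suitable element of $\sigma^bV_{\lambda-\alpha(b)}$ either kills $s$ or increases $b(s)$ lexicographically. Therefore the listed spaces span. They are independent because $b(s)=b$ for every nonzero $s\in\sigma^bV_{\lambda-\alpha(b)}$.
\end{proof}

The pullbacks of the $\ooo_X(\lambda)$ to $\tG$ are equivariantly trivial. We trivialize them multiplicatively, so that each $\sigma_i$ becomes $1$. This identifies $\Gamma(X,\ooo_X(\lambda))$ with
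\[
F_{\le\lambda}=\{f\in\ff[\tG] : \text{all weights of the span of the right translates of $f$ are}\le\lambda\};
\]
compare \cite[Appendix A]{CK}. Indeed, the lexicographic filtration above is equivariant, with quotients $M_{-w_0\nu}\otimes M_\nu$ for $\nu\le\lambda$. So the sections lie in $F_{\le\lambda}$, and the dimensions agree by \cite[II.4.20]{Jan}.

\subsection{Representation theory of $G_1$}\label{ss:G1}

This subsection is not used in \S\ref{s:line}. Assume that $p>2h$; in particular $p\nmid[\Lambda:\rrr]$. Let $G_1$ be the Frobenius kernel of $\tG$, and let $\fg$ be the Lie algebra. Write $L_\kappa$ for the simple $\tG$-module of highest weight $\kappa$. For $\kappa\in\Lambda_p$, let $P_\kappa$ be its projective cover over $G_1$.

The module $P_\kappa$ extends to $\tG$, as the injective hull of $L_\kappa$ among $p$-bounded modules \cite[II.11.11]{Jan}. Any other extension has the same socle and the same weights, so the extension is unique up to isomorphism. If $M$ and $M'$ are $\tG$-modules, conjugation on $\Hom_{G_1}(M,M')$ factors through $\fr\colon\tG\to\tG$. We always give this space the untwisted action, defined by $\fr(g)\cdot\varphi=g\varphi g^{-1}$.

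An element $x$ of $W^{\rm ext}=W\ltimes\Lambda$ acts on $\Lambda_{\mathbb R}$ by $x(u)=w_xu+\gamma_x$, and on $\Lambda$ by $x\cdot\chi=w_x(\chi+\rho)+p\gamma_x-\rho$. A \emph{linkage class} is the intersection of $\Lambda_p$ with an orbit of the latter action. We have $\Hom_{G_1}(P_\nu,P_\mu)=0$ unless $\mu$ and $\nu$ are linked.

Let $C$ be the alcove on which $0<\langle u,\beta^\vee\rangle<1$ for all positive roots $\beta$. For a facet $f\subset\overline C$, let $n_f$ be the order of the stabilizer in $W\ltimes\rrr$ of a point of $f$, and put
\begin{align*}
\Xi&=\{x\in W^{\rm ext} : 0<\langle x(u),\alpha_i^\vee\rangle<1\text{ for all $u\in C$ and all $i$}\},\\
\Xi_f&=\{x\in\Xi : x(f)\text{ lies in the upper closure of }x(C)\}.
\end{align*}
These finite sets do not depend on $p$. If $\chi\in\Lambda$ and $\chi+\rho\in pf$, then $x\mapsto x\cdot\chi$ is a bijection from $\Xi_f$ onto a linkage class. Each linkage class arises from exactly $[\Lambda:\rrr]$ weights $\chi\in p\overline C-\rho$, one in each class modulo $\rrr$.

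The translation functor $T_0^\chi$ sends $L_{x\cdot0}$ to $L_{x\cdot\chi}$ for $x\in\Xi_f$, and to zero for the other $x\in\Xi$ \cite[II.7.15]{Jan}. By adjunction and the uniqueness above, we get isomorphisms of $\tG$-modules
\begin{equation}\label{eq:transP}
T_\chi^0P_{x\cdot\chi}\cong P_{x\cdot0}\qquad(x\in\Xi_f).
\end{equation}
Finally, Lusztig's character formula holds for $p\gg0$; see \cite{AJS} and \cite[II.8.22]{Jan}. Together with translation, it gives integers $c_{x,\gamma}$, independent of $p$ and almost all zero, such that for $p\gg0$ we have
\begin{equation}\label{eq:lusztig}
[L_{x\cdot\chi}]=\sum_{\gamma\in\Lambda}c_{x,\gamma}\sum_j(-1)^j[H^j(\bbb,\ooo_\bbb(\chi+p\gamma))]\qquad(x\in\Xi_f).
\end{equation}

\section{Line bundles as direct summands of $\fr^r_*\mathcal L$}\label{s:line}

In this section $p$ and $r$ are arbitrary.

\subsection{The flag variety}

For $\nu\in\Lambda$, let $s_q(\nu)$ be the number of pairs $c,c'\in B_q$ with $\nu=\sum(c_i+c_i')\omega_i$. Explicitly,
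\[
s_q(\nu)=\prod_i\max\big(0,\ q-|\langle\nu,\alpha_i^\vee\rangle-(q-1)|\big),\qquad S_q(\lambda)=\sum_{b\in B_q}s_q(\lambda-\alpha(b)).
\]
The second assertion of the next lemma is due to R\k{a}czka \cite{Ra}.

\begin{lemma}\label{lem:flag}
We have $n_q(\nu)\ge s_q(\nu)$ for all $\nu$. If $\nu\in\Lambda_q$, then $n_q(\nu)=\dim M_\nu$.
\end{lemma}
\begin{proof}
By the theorem of Andersen and Haboush, $\fr^r_*\ooo_\bbb((q-1)\rho)$ is free \cite[II.3.18--3.19]{Jan}. Hence the trace pairing of $M_{(q-1)\rho}$ with itself is perfect. If $\nu\in\Lambda_q$, multiplication by a nonzero element of $M_{(q-1)\rho-\nu}$ embeds $M_\nu$ in $M_{(q-1)\rho}$. So no nonzero element of $M_\nu$ is orthogonal to $M_{2(q-1)\rho-\nu}$, which proves the second assertion.

Let $f_i^+,f_i^-\in M_{\omega_i}$ be highest and lowest weight vectors defined over $\ff_p$. The perfect pairing above is $\tG$-invariant, so $\Tr_\bbb\big(\prod_i(f_i^+f_i^-)^{q-1}\big)\ne0$. For each pair $(c,c')$ counted by $s_q(\nu)$, put
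\[
u_c=\prod_i(f_i^+)^{c_i}(f_i^-)^{c_i'},\qquad v_c=\prod_i(f_i^+)^{q-1-c_i}(f_i^-)^{q-1-c_i'}.
\]
Then $\Tr_\bbb(u_cv_c)\ne0$. In $u_cv_d$, the exponents of $f_i^+$ and $f_i^-$ are $q-1+(c_i-d_i)$ and $q-1-(c_i-d_i)$. If $c\ne d$, one of these exponents is at least $q$, so $\Tr_\bbb(u_cv_d)=0$ by Lemma~\ref{lem:trace}(2). Thus the pairing has rank at least $s_q(\nu)$.
\end{proof}

\subsection{Multiplicities}\label{ss:mult}

Fix $\lambda$, and put $\nu_b=\lambda-\alpha(b)$. For $b,c\in B_q$, define
\[
E_b=\sigma^bV_{\nu_b}\subset\Gamma(\ooo_X(\lambda)),\qquad
E'_c=\sigma^{(q-1)\mathbf 1-c}\,V_{2(q-1)\rho-\nu_c}\subset\Gamma(\ooo_X((1-q)K_X-\lambda)).
\]

\begin{proposition}\label{prop:triangular}
The number $m_q(\lambda)$ is the rank of the trace pairing between $\bigoplus_{b\in B_q}E_b$ and $\bigoplus_{c\in B_q}E'_c$. The block $E_b\times E'_c$ of this pairing is zero unless $b\le c$. The block $E_b\times E'_b$ has rank $n_q(\nu_b)^2$.
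\end{proposition}
\begin{proof}
Decompose both spaces of sections by Lemma~\ref{lem:basis}. Every summand other than the $E_b$ and $E'_c$ is divisible by some $\sigma_i^q$, so it lies in the kernel of the pairing by Lemma~\ref{lem:trace}(2). Similarly, $E_bE'_c$ is divisible by $\sigma_i^q$ whenever $b_i>c_i$. This proves the first two assertions.

At an $\ff_p$-point of $\mathbf Y$, choose coordinates such that $\mathbf X_i$ is given by $t_i=0$ for $i\le\ell$. Adjunction and Lemma~\ref{lem:trace}(3) give
\[
\Tr_X\big(\sigma^{(q-1)\mathbf 1}u\big)=\Tr_{\mathbf Y}(u|_{\mathbf Y})\qquad\text{for }u\in\Gamma(\ooo_X(2(q-1)\rho)).
\]
The diagonal block is therefore the trace pairing of $\ooo_X(\nu_b)|_{\mathbf Y}$. By Lemma~\ref{lem:trace}(3) again, this is the tensor product of the pairings for $\ooo_\bbb(-w_0\nu_b)$ and $\ooo_\bbb(\nu_b)$. Both have rank $n_q(\nu_b)$, because a diagram automorphism of $\bbb$ exchanges these two line bundles.
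\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks. So Proposition~\ref{prop:triangular} and Lemma~\ref{lem:flag} give
\[
m_q(\lambda)\ge\sum_{b\in B_q}n_q(\nu_b)^2\ge\sum_{b\in B_q}s_q(\nu_b)^2\ge S_q(\lambda).
\]
The last step is strict if some $s_q(\nu_b)\ge2$. This is the condition stated in (1).

Under the hypothesis of (2), Lemma~\ref{lem:flag} gives $n_q(\nu_b)^2=(\dim M_{\nu_b})^2=\dim E_b$ for all $b\in B_q$. Our lower bound then equals the upper bound $\sum_b\dim E_b$. Finally, the weights $\lambda$ and $(1-q)K_X-\lambda$ have transposed trace pairings.
\end{proof}

\begin{example}
Let $G=\psl_3$, $\lambda=6\rho$ and $p\ge11$. The lower bound of \cite{CK} is $S_p(\lambda)=460$. The dominant weights $a\omega_1+b\omega_2\le\lambda$ are those with $a\equiv b\pmod3$, $2a+b\le18$ and $a+2b\le18$. All of them lie in $\Lambda_p$. Summing $\big((a+1)(b+1)(a+b+2)/2\big)^2$ over them gives the exact value $m_p(\lambda)=456130$.
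\end{example}

Line bundles in fact account for a positive proportion of the rank, uniformly in $q$ and $\lambda$.

\begin{corollary}
If $p\nmid[\Lambda:\rrr]$, then $\fr^r_*\ooo_X(\lambda)$ has the direct summand
\[
\bigoplus_{\nu\in\Lambda_q}\ooo_X\big(\lfloor(\lambda-\nu)/q\rfloor\big)^{\oplus(\dim M_\nu)^2},
\]
whose rank is at least $(q/2)^{\dim G}$.
\end{corollary}
\begin{proof}
The equality $\mu=\lfloor(\lambda-\nu)/q\rfloor$ means that $\nu=\lambda-q\mu-\alpha(b)$ for some $b\in B_q$. So the first claim follows from Theorem~\ref{thmB}(1) and Lemma~\ref{lem:flag}. At least $(q/2)^\ell$ weights $\nu\in\Lambda_q$ satisfy $\langle\nu+\rho,\alpha_i^\vee\rangle\ge q/2$ for all $i$. For these, Weyl's formula gives $\dim M_\nu\ge(q/2)^{\dim\bbb}$.
\end{proof}

\subsection{The exact criterion}\label{ss:criterion}

We now show that a nonzero block anywhere in the pairing forces a nonzero diagonal block. The argument is a discrete version of Perron's method of sub- and supersolutions.

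\begin{lemma}\label{lem:between}
Let $b\le c$ in $\zz^\ell$, and suppose that $\nu_b$ and $2(q-1)\rho-\nu_c$ are dominant. Then there is $d\in\zz^\ell$ with $b\le d\le c$ such that both $\nu_d$ and $2(q-1)\rho-\nu_d$ are dominant.
\end{lemma}
\begin{proof}
Choose $d$ maximal among the vectors between $b$ and $c$ for which $\nu_d$ is dominant. Fix $i$. We must show that $\langle\nu_d,\alpha_i^\vee\rangle\le2(q-1)$.

If $d_i=c_i$, then
\[
\langle\nu_d,\alpha_i^\vee\rangle=\langle\nu_c,\alpha_i^\vee\rangle+\sum_{j\ne i}(c_j-d_j)\langle\alpha_j,\alpha_i^\vee\rangle\le\langle\nu_c,\alpha_i^\vee\rangle\le2(q-1).
\]
If $d_i<c_i$, then $\nu_d-\alpha_i$ is not dominant, by maximality. Subtracting $\alpha_i$ does not decrease the pairing with $\alpha_j^\vee$ for $j\ne i$. Hence $\langle\nu_d-\alpha_i,\alpha_i^\vee\rangle<0$, which gives $\langle\nu_d,\alpha_i^\vee\rangle\le1\le2(q-1)$.
\end{proof}

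\begin{proof}[Proof of Theorem~\ref{thmA}]
By the projection formula we may take $\mu=0$. Condition \eqref{eq:crit} says that $S_q(\lambda)>0$, so it is sufficient by Theorem~\ref{thmB}.

Conversely, suppose that $m_q(\lambda)>0$. By Proposition~\ref{prop:triangular}, there are $b\le c$ in $B_q$ with $E_b\ne0$ and $E'_c\ne0$. Then $\nu_b$ and $2(q-1)\rho-\nu_c$ are dominant. For $d$ as in Lemma~\ref{lem:between}, the expression $\lambda=\nu_d+\alpha(d)$ has the form \eqref{eq:crit}.
\end{proof}

\begin{example}\label{ex:mod3}
Let $G=\psl_6$, and let
\[\theta=\omega_1-\omega_3+\omega_4=\tfrac13(2\alpha_1+\alpha_2+2\alpha_4+\alpha_5).\]
Every $\omega_i$ involves $\alpha_3$ with positive coefficient. So any expression \eqref{eq:crit} for $(p+1)\theta$ has all $a_i=0$. For $p\ge5$, it follows that $\ooo_X(-\theta)$ is a summand of $\fr_*\ooo_X(\theta)$ if and only if $p\equiv2\pmod3$.
\end{example}

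\section{The summands cut out by idempotents}\label{s:idem}

From now on, $r=1$ and $p>2h$. The group scheme $G_1\times G_1$ acts $\ooo_X$-linearly on $\fr_*\ooo_X(\lambda)$. For $\mu,\nu\in\Lambda_p$, define the sheaf
\[
\fff_{\mu\nu}(\lambda)=\Hom_{G_1\times G_1}\big(P_\mu^*\otimes P_\nu,\ \fr_*\ooo_X(\lambda)\big).
\]
Splitting the regular representation of $G_1\times G_1$ into indecomposables gives
\begin{equation}\label{eq:CK}
\fr_*\ooo_X(\lambda)\cong\bigoplus_{\mu,\nu\text{ linked}}\fff_{\mu\nu}(\lambda)^{\oplus\dim L_\mu\cdot\dim L_\nu}.
\end{equation}
Up to labelling, this is \cite[Theorem C]{CK}. In this section we determine the vector bundles $\fff_{\mu\nu}(\lambda)$ themselves.

\subsection{Sheaves attached to an algebra}

Let $A$ be a finite-dimensional algebra with an action of $\tG$. Let $(e_x)_{x\in I}$ be invariant orthogonal idempotents, not necessarily summing to $1$, and put $A_{xy}=e_xAe_y$. Let $\eta\colon I\to\Lambda$ be a function such that all weights of $A_{yz}$ lie in $\eta_z-\eta_y+\rrr$.

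For $b\in A_{yz}$, let $\wh b\colon\tG\to A_{yz}$ be the map $g\mapsto g\cdot b$. Its coefficients lie in $F_{\le\eta_z-\eta_y+n\alpha(\mathbf 1)}$ for large $n$. So $\wh b$ is a rational section of $A_{yz}\otimes\ooo_X(\eta_z-\eta_y)$, with poles only on the boundary.

\begin{definition}\label{def:V}
Let $\vvv_{xy}(A,\eta)\subset A_{xy}\otimes\ooo_X(\eta_y)$ be the subsheaf of those $\psi$ such that, for all $z\in I$ and $b\in A_{yz}$, the product $\psi\,\wh b$ is a regular section of $A_{xz}\otimes\ooo_X(\eta_z)$.
\end{definition}

Thus $\vvv_{xy}(A,\eta)$ is the kernel of a map of coherent sheaves
\begin{equation}\label{eq:kernel}
A_{xy}\otimes\ooo_X(\eta_y)\longrightarrow\bigoplus_{z,\,b}A_{xz}\otimes\big(\ooo_X(\eta_z+n\alpha(\mathbf 1))/\ooo_X(\eta_z)\big),
\end{equation}
where $b$ runs through a basis of $A_{yz}$. Adding a constant $\gamma$ to $\eta$ twists this sheaf by $\ooo_X(\gamma)$. The construction does not involve the Frobenius morphism, so it also makes sense in characteristic zero.

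\begin{theorem}\label{thm:presentation}
Let $\Omega$ be a linkage class, and let $A=\End_{G_1}(\bigoplus_{\kappa\in\Omega}P_\kappa)$, with the projections as idempotents. Put $\eta_\kappa=\lfloor(\lambda-\kappa)/p\rfloor$. Then $\fff_{\mu\nu}(\lambda)\cong\vvv_{\mu\nu}(A,\eta)$ for all $\mu,\nu\in\Omega$.
\end{theorem}
\begin{proof}
A weight $\gamma$ of $A_{\nu\kappa}$ satisfies $p\gamma\equiv\nu-\kappa\equiv p(\eta_\kappa-\eta_\nu)$ modulo $\rrr$. So Definition~\ref{def:V} applies.

Let $M$ be the space of morphisms $f\colon\tG\to P_\mu$ with $f(ag)=af(g)$ for $a\in G_1$, and let $\tG$ act on $M$ by right translation. A $G_1$-map $P_\kappa\to M$ is the same as a morphism $\varphi\colon\tG\to\Hom_\ff(P_\kappa,P_\mu)$ with $\varphi(aga')=a\varphi(g)a'$ for $a,a'\in G_1$. For such $\varphi$, the map $g\mapsto\varphi(g)g^{-1}$ is right $G_1$-invariant. Since $G_1$ is normal, its values commute with $G_1$. Hence the formula $\varphi(g)=\psi(\fr(g))\,g$ defines an isomorphism
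\begin{equation}\label{eq:iso}
\Hom_{G_1}(P_\kappa,M)\cong\Hom_{G_1}(P_\kappa,P_\mu)\otimes\ff[\tG],\qquad\varphi\leftrightarrow\psi.
\end{equation}
We have $\varphi(gg')g'^{-1}=\psi(\fr(g)\fr(g'))\,g$. So $\tG$ acts on the right side of \eqref{eq:iso} by right translation on $\ff[\tG]$ alone. If $\varphi\colon P_\nu\to M$ corresponds to $\psi$ and $b\in A_{\nu\kappa}$, then $\varphi\circ b$ corresponds to $\psi\,\wh b$, because $gb=(\fr(g)\cdot b)\,g$.

The global sections of $\fff_{\mu\nu}(\lambda)$ are the maps $\varphi\in\Hom_{G_1}(P_\nu,M)$ whose coefficients lie in $F_{\le\lambda}$. Equivalently, all weights of the $\tG$-submodule $N\subset M$ generated by $\varphi(P_\nu)$ are $\le\lambda$. We translate this into a condition on $\psi$.

The functor $H_\kappa=\Hom_{G_1}(P_\kappa,-)$ is exact. Let $\kappa'\in\Lambda_p$ and let $\gamma$ be dominant. By Steinberg's tensor product theorem, $H_\kappa(L_{\kappa'+p\gamma})$ is $L_\gamma$ if $\kappa'=\kappa$, and is zero otherwise. By \eqref{eq:floor}, the weights of $N$ are therefore $\le\lambda$ if and only if, for each $\kappa\in\Lambda_p$, the weights of $H_\kappa(N)$ are $\le\lfloor(\lambda-\kappa)/p\rfloor$.

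Now $N$ is the sum of the images of finitely many $G_1$-maps $g\varphi g^{-1}\colon P_\nu\to M$. Since $P_\kappa$ is projective, $H_\kappa(N)$ is the $\tG$-span of the maps $\varphi\circ b$ with $b\in\Hom_{G_1}(P_\kappa,P_\nu)$. In particular it vanishes for $\kappa\notin\Omega$. Using \eqref{eq:iso}, we conclude that
\[
\Gamma(\fff_{\mu\nu}(\lambda))=\big\{\psi\in A_{\mu\nu}\otimes\ff[\tG] : \psi\,\wh b\in A_{\mu\kappa}\otimes F_{\le\eta_\kappa}\text{ for all }\kappa\in\Omega,\ b\in A_{\nu\kappa}\big\}.
\]
The case $b=e_\nu$ says that $\psi\in A_{\mu\nu}\otimes F_{\le\eta_\nu}$. So the right side is $\Gamma(\vvv_{\mu\nu}(A,\eta))$.

Replacing $\lambda$ by $\lambda+p\gamma$ twists both sheaves by $\ooo_X(\gamma)$. Multiplying $\varphi$ by $f\circ\fr$ multiplies $\psi$ by $f$. The two sheaves thus have isomorphic graded modules over $\bigoplus_\gamma F_{\le\gamma}$, and so they are isomorphic.
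\end{proof}

\begin{example}
For $\Omega=\{(p-1)\rho\}$ we have $A=\ff$, and the theorem gives the line bundle $\ooo_X(\lfloor(\lambda-(p-1)\rho)/p\rfloor)$. This recovers \cite[Theorem D]{CK} for $p>2h$.
\end{example}

\subsection{Singular blocks}

For $\chi\in\Lambda$ with $\chi+\rho\in pf$, put $A^\chi=\End_{G_1}(\bigoplus_{x\in\Xi_f}P_{x\cdot\chi})$, with idempotents indexed by $\Xi_f$. We show that the single algebra $A^0$ accounts for all linkage classes.

\begin{lemma}\label{lem:wall}
There are $z_1,\dots,z_{n_f}\in\mathcal U(\fg)^{\tG}$ such that, for all $x,y\in\Xi_f$, the map
\[
(A^\chi_{xy})^{\oplus n_f}\to A^0_{xy},\qquad(a_j)\mapsto\sum_jz_j\,T_\chi^0(a_j),
\]
defined using \eqref{eq:transP}, is an isomorphism of $\tG$-modules.
\end{lemma}
\begin{proof}
The map is equivariant for any choice of the $z_j$, so only bijectivity is at issue. Conjugating the pair $(0,\chi)$ by $W^{\rm ext}$ changes neither the central characters nor the translation functor. Since $p$ is very good, we may therefore assume that the stabilizer of $\chi$ is a standard parabolic subgroup $W_J\subset W$. Its order is $n_f$.

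Let $\pi\colon\widetilde\fg\to\widetilde\fg_J$ be the map from the Grothendieck resolution of $\fg^*$ to its parabolic version; we suppress Frobenius twists. We use singular localization \cite[Theorem 1.5.1 and Lemma 2.2.5]{BMR2}. Consider finitely generated $\mathcal U(\fg)$-modules with generalized $p$-character $0$ and generalized central character $\chi$, respectively $0$. Their bounded derived categories are equivalent to those of coherent sheaves on $\widetilde\fg_J$, respectively $\widetilde\fg$, supported over $0\in\fg^*$. Under these equivalences, $T_\chi^0$ becomes $L\pi^*$.

Let $\mathfrak h$ be the Cartan algebra. Locally, $\pi$ is a smooth base change of the Grothendieck resolution of a Levi subalgebra. Hence
\[R\pi_*\ooo_{\widetilde\fg}=\ooo_{\widetilde\fg_J}\otimes_{\ff[\mathfrak h^*]^{W_J}}\ff[\mathfrak h^*];\]
see \cite[\S3.4]{BMR1}. Choose a basis $z_1,\dots,z_{n_f}$ of $\ff[\mathfrak h^*]$ over the invariants. By the projection formula, $(a_j)\mapsto\sum z_j\,L\pi^*(a_j)$ is a bijection from $\Hom(\mathcal G,\mathcal G')^{\oplus n_f}$ to $\Hom(L\pi^*\mathcal G,L\pi^*\mathcal G')$, for any two objects $\mathcal G,\mathcal G'$.

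The map $\mathfrak h^*\to\mathfrak h^*/W$ is \'etale at a regular weight. So the $z_j$ act on modules in the regular block through the completion of $\mathcal U(\fg)^{\tG}$. On the finite-dimensional modules $P_{x\cdot0}$, they therefore act as elements of $\mathcal U(\fg)^{\tG}$.
\end{proof}

\begin{definition}
The \emph{type} of $(p,\lambda,\chi)$ is the pair $(f,\eta)$, where $\chi+\rho\in pf$ and $\eta\colon\Xi_f\to\Lambda$ is given by $\eta_x=\lfloor(\lambda-x\cdot\chi)/p\rfloor$.
\end{definition}

\begin{corollary}\label{cor:singular}
If $(p,\lambda,\chi)$ has type $(f,\eta)$ and $x,y\in\Xi_f$, then
\[\vvv_{xy}(A^0,\eta)\cong\fff_{x\cdot\chi,\,y\cdot\chi}(\lambda)^{\oplus n_f}.\]
Here the left side is formed using only the idempotents indexed by $\Xi_f$.
\end{corollary}
\begin{proof}
The $z_j$ are central and invariant. So in Definition~\ref{def:V} it suffices to test the elements $b$ that come from $A^\chi$. Write $\psi=\sum z_j\psi_j$ as in Lemma~\ref{lem:wall}. For such $b$, the section $\psi\,\wh b=\sum z_j(\psi_j\wh b)$ is regular if and only if every $\psi_j\wh b$ is regular. Thus $\vvv_{xy}(A^0,\eta)\cong\vvv_{xy}(A^\chi,\eta)^{\oplus n_f}$, and Theorem~\ref{thm:presentation} applies.
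\end{proof}

\section{Independence of the characteristic}\label{s:indep}

In this section $D$ denotes a finite localization of the ring of integers of a number field. We enlarge $D$ finitely many times, in ways that depend only on the root system.

\subsection{An integral form of the principal block}

Andersen, Jantzen and Soergel showed that the principal block of $G_1$ has an integral form \cite{AJS}. We need a form compatible with the $\tG$-action, and we extract it from the tilting bundle of \cite{BM}. Related equivariant Morita equivalences appear in \cite{BL,Lo}.

Identify $\widetilde\fg_\ff$ with its Frobenius twist, and regard $\bbb\subset\widetilde\fg$ as the zero section. Let $\wh O$ be the completion at $0$ of the $p$-center $\ff[\fg^*]$. Let $\wh{\mathcal U}_\chi$ be the completion of $\mathcal U(\fg)$ at $p$-character $0$ and central character $\chi$. Let $\wh{\mathcal D}_\chi$ be the corresponding completion of the sheaf $\widetilde{\mathcal D}$ of \cite{BMR1}. It is an Azumaya algebra on the formal neighborhood of $\bbb$ in $\widetilde\fg$. We use the following results, valid for $p>h$.
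\begin{enumerate}
\item[(a)] \cite[\S3.4 and \S5.2]{BMR1} We have $\wh{\mathcal U}_{-\rho}=\End_{\wh O}(\wh\st)$, where $\wh\st$ is a free $\wh O$-module lifting the Steinberg module $\st$. The sheaf $\wh{\mathcal D}_{-\rho}$ is the pullback of this algebra. Put $\kkk=\ooo_\bbb(\rho)\otimes_{\ooo_\bbb}\wh{\mathcal D}_{-\rho}$, where the tensor product is taken on the untwisted flag variety. Then $\mmm=\kkk\otimes_{\wh{\mathcal U}_{-\rho}}\wh\st$ is a splitting bundle for $\wh{\mathcal D}_0$, and $\End(\mmm)=\wh{\mathcal U}_0$.
\item[(b)] \cite[Theorem 1.5.1 and \S1.6]{BM}, see also \cite[Lemma 2.4]{Lo}. There is a $\tG$-equivariant vector bundle $\ttt$ on $\widetilde\fg$, defined over $\zz[1/h!]$ and without higher self-extensions, whose completion $\wh\ttt$ over $\ff$ has the same indecomposable summands as $\mmm$.
\end{enumerate}

\begin{proposition}\label{prop:model}
There is a $\tG_D$-algebra $\mathbf A$, free of finite rank over $D$, with invariant orthogonal idempotents $(e_x)_{x\in\Xi}$, such that for every $D\to\ff$ we have $\mathbf A_\ff\cong A^0$, compatibly with the $\tG$-actions and the idempotents.
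\end{proposition}
\begin{proof}
\emph{Step 1: an equivariant projective generator.} Let $E$ be the fiber of $\End(\ttt)^{\rm op}$ at $0\in\fg^*$. It is a $\tG$-algebra, finite over $\zz[1/h!]$, and its formation commutes with base change. By (a) and (b), $\Hom(\wh\ttt,\mmm)$ is a projective generator for $\wh{\mathcal U}_0$ with endomorphism ring $\End(\wh\ttt)^{\rm op}$. Hence
\[
P=\Hom(\wh\ttt,\mmm)\otimes_{\wh O}\ff=\Hom(\wh\ttt,\kkk)\otimes_{\wh{\mathcal U}_{-\rho}}\st
\]
is a projective generator of the principal block of $G_1$, and $\End_{G_1}(P)=E_\ff$.

Let $\tG$ act on $\ttt$ through $\fr$, and on $\kkk$ and $\st$ in the natural way. This gives an action on $P$. The action is rational, because $\Hom(\wh\ttt,\kkk)\otimes_{\wh O}\ff$ is a direct summand of the same construction made with uncompleted sheaves. Its differential is the left action of $\fg$: an element $\xi\in\fg$ acts by zero on $\ttt$, by $k\mapsto\xi k-k\xi$ on $\kkk$, and by $\xi$ on $\st$. So the action extends the $G_1$-structure of $P$. By construction, the identification $\End_{G_1}(P)=E_\ff$ is equivariant.

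\emph{Step 2: the basic algebra.} Over $\overline{\mathbb Q}$, the radical of $E$ has a $\tG$-stable complementary subalgebra $S$ \cite{Mo}. Since $\tG$ is semisimple and simply connected, $S=\prod_i\End(N_i)$ for some $\tG$-modules $N_i$. Enlarge $D$ so that $E_D$ is free and is the equivariant direct sum of $\prod_i\End(N_i)$ and a nilpotent ideal. Put
\[\mathbf A=\End_{E_D}\Big(\bigoplus_iE_D\otimes_SN_i\Big)^{\rm op}.\]
For each $D\to\ff$, the $\tG$-modules $P_i=\Hom_S(N_i,P)$ restrict to the distinct indecomposable projectives of the principal block. Moreover $\mathbf A_\ff=\End_{G_1}(\bigoplus P_i)$ equivariantly. By the uniqueness in \S\ref{ss:G1}, the $P_i$ are the $\tG$-modules $P_{x\cdot0}$ in some order.

\emph{Step 3: the order does not depend on $p$.} The algebra $E_D^{\rm op}$ acts on $\ttt|_\bbb$. So a rank one idempotent of $\End(N_i)$ cuts out a bundle $\ttt_i$ on $\bbb_D$. Since $\st\otimes\ooo_\bbb=\fr_*\ooo_\bbb((p-1)\rho)$, we have $\mmm|_\bbb=\fr_*\ooo_\bbb(p\rho)$.

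For a coherent sheaf $\mathcal G$ on $\bbb$, the natural map
\[
H^j(\wh\ttt\otimes\mathcal G)\to\Hom_{\wh{\mathcal U}_0}\big(\Hom(\wh\ttt,\mmm),\,H^j(\mmm\otimes\mathcal G)\big)
\]
is bijective. Indeed, it is additive in $\wh\ttt$, and it is bijective when $\wh\ttt$ is replaced by $\mmm$. Taking $\mathcal G=\ooo_\bbb(\gamma-\rho)$ gives
\[
\Hom_{G_1}\big(P_i,H^j(\bbb,\ooo_\bbb(p\gamma))\big)\cong H^j\big(\bbb,(\ttt_i)_\ff\otimes\ooo_\bbb(\gamma-\rho)\big).
\]
The Euler characteristic of the right side does not depend on $D\to\ff$. Invert the primes for which \eqref{eq:lusztig} fails. Then $\dim\Hom_{G_1}(P_i,L_{x\cdot0})$ does not depend on $D\to\ff$ either. These numbers determine the bijection between the indices $i$ and $\Xi$.
\end{proof}

\subsection{The set of types}

For fixed $p$, the set of types is stable under adding a constant $\gamma$ to $\eta$, since we may replace $\lambda$ by $\lambda+p\gamma$.

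\begin{lemma}\label{lem:types}
Up to adding constants, only finitely many types occur as $p$, $\lambda$ and $\chi$ vary. The set of types that occur for a given $p$ is independent of $p\gg0$.
\end{lemma}
\begin{proof}
Put $u=(\chi+\rho)/p$ and $v=(\lambda+\rho)/p$. The type $(f,\eta)$ occurs for $p$ exactly when there are $u\in f\cap\frac1p\Lambda$ and $v\in\frac1p\Lambda$ such that, for all $x\in\Xi_f$,
\begin{equation}\label{eq:type}
\delta_x:=v-x(u)-\eta_x\in\sum_i[0,1)\,\alpha_i\qquad\text{and}\qquad p\,\delta_x\in\rrr.
\end{equation}
This bounds the differences $\eta_x-\eta_y$ independently of $p$, which proves the first assertion. For the second, it now suffices to show that a type occurring for two distinct primes $p_0,p_1$ occurs for all large $p$.

Let $(u_0,v_0)$ and $(u_1,v_1)$ be corresponding solutions. Choose integers $k_0,k_1$ with $k_0p_0+k_1p_1=1$. Then $k_0p_0u_0+k_1p_1u_1$ is a point of $\Lambda$ in the affine span of $f$. So for large $p$, the set $f\cap\frac1p\Lambda$ has points arbitrarily close to $u_0$.

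Next, $p\delta_x\equiv pv-pu-p(\gamma_x+\eta_x)$ modulo $\rrr$. The solution for $p_0$ shows that the class of $\gamma_x+\eta_x$ modulo $\rrr$ does not depend on $x$. Hence, once $u$ is chosen, the congruences in \eqref{eq:type} only restrict $v$ to one coset of $\frac1p\rrr$.

Finally, for small $\varepsilon>0$ all the inequalities in \eqref{eq:type} hold strictly at $(u_0,v_0+\varepsilon\alpha(\mathbf 1))$. For large $p$, we can therefore solve \eqref{eq:type} near this point.
\end{proof}

\subsection{Uniformity of the decomposition}\label{ss:uniform}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $X_D$ be the closure of $G_D$ in $\mathbb P(\End V)$, where $V$ is a Weyl module of regular highest weight. After enlarging $D$, this scheme is smooth and its geometric fibers are the wonderful compactifications. We may also assume that the line bundles $\ooo(\lambda)$, their trivializations over $\tG$, and the $\sigma_i$ are defined over $D$. Invert enough primes that Proposition~\ref{prop:model} holds and that all residue characteristics have the same set of types.

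For each type $(f,\eta)$ in this set and each $x,y\in\Xi_f$, define $\vvv_{xy}(\mathbf A,\eta)$ on $X_D$ as the kernel \eqref{eq:kernel}. By Lemma~\ref{lem:types}, there are finitely many such sheaves up to twist. By generic flatness, we may assume that they are flat over $D$ and that their formation commutes with base change. If $(p,\lambda,\chi)$ has type $(f,\eta)$, then Proposition~\ref{prop:model} and Corollary~\ref{cor:singular} give
\begin{equation}\label{eq:reduction}
\vvv_{xy}(\mathbf A,\eta)_\ff\cong\fff_{x\cdot\chi,\,y\cdot\chi}(\lambda)^{\oplus n_f}.
\end{equation}
These sheaves are thus flat with locally free closed fibers, so they are vector bundles.

Decompose these bundles into indecomposables over $\overline{\mathbb Q}$, and let $\eee_1,\dots,\eee_s$ represent the summands up to twist. Enlarge $D$ so that the $\eee_j$ and the decompositions are defined over $D$. We may also assume that each $\End(\eee_j)$ commutes with base change and is the sum of $D$ and a nilpotent ideal. Then every $(\eee_j)_\ff$ is indecomposable.

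An isomorphism $(\eee_i)_\ff\cong(\eee_j)_\ff\otimes\ooo_X(\gamma)$ determines $\gamma$, by taking determinants. So there are only finitely many triples $(i,j,\gamma)$ to consider. Unless $j=i$ and $\gamma=0$, every composite $\eee_i\to\eee_j\otimes\ooo(\gamma)\to\eee_i$ lies in the nilpotent ideal. Enlarge $D$ so that these finitely many $\Hom$-modules commute with base change. The same then holds over $\ff$, which rules out an isomorphism.

Part (1) now follows from \eqref{eq:CK} and \eqref{eq:reduction}, because every type in our set occurs for $p$. By Theorem~\ref{thmA}, one of the $\eee_j$ is a line bundle, and we normalize it to be $\eee_1=\ooo$.

For (2), let $k_j(f,\eta;x,y)$ be the multiplicity of $\eee_j$ in $\vvv_{xy}(\mathbf A,\eta)$ over $\overline{\mathbb Q}$. It is nonzero for only finitely many types. By \eqref{eq:CK} and \eqref{eq:reduction}, the multiplicity of $(\eee_j)_\ff$ in $\fr_*\ooo_X(\lambda)$ equals
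\begin{equation}\label{eq:formula}
\frac1{[\Lambda:\rrr]}\sum_{(f,\eta)}\ \sum_{x,y\in\Xi_f}\frac{k_j(f,\eta;x,y)}{n_f}\sum_{\chi}\dim L_{x\cdot\chi}\cdot\dim L_{y\cdot\chi},
\end{equation}
where the last sum runs over those $\chi$ for which $(p,\lambda,\chi)$ has type $(f,\eta)$.

This condition on $\chi$ says that $\chi+\rho\in pf$ and that $\lambda-z\cdot\chi-p\eta_z\in\alpha(B_p)$ for all $z\in\Xi_f$. It is a fixed finite system of linear equations, inequalities and congruences in $(p,\lambda,\chi)$, and it makes sense for every positive integer $p$. By \eqref{eq:lusztig} and Weyl's formula, the summand is a polynomial in the nonnegative integers $p$ and $\langle\chi+\rho,\alpha_i^\vee\rangle$. Each monomial in these counts the lattice points of a box.

So \eqref{eq:formula} is a rational linear combination of functions that count the solutions of such systems, with parameters $(p,\lambda)$. Every finite-valued counting function of this kind is piecewise quasi-polynomial \cite{Wo}. This proves (2).
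\end{proof}

\end{document}
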